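\documentclass[12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\s{\mathbf{s}}
\newcommand\x{\mathbf{x}}
\newcommand\rO{\mathrm{O}}
\newcommand\rSP{\mathrm{SP}}
\newcommand\so{\mathfrak{so}}
\newcommand\pmi{\mathrm{pmi}}
\newcommand\In{\mathrm{In}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Beyond pairwise mean independence]{Beyond pairwise mean independence:\\ sharp conditions for identifiability}
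\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ribot, Seigal and Zwiernik showed that a linear mixture of $n$ general sources is identifiable under the $n(n-1)$ conditions of pairwise mean independence, and stated that none of these conditions can be dropped. We show that almost half of them can. The least number of mean independence conditions that identify the mixing matrix from the covariance and one cumulant of order $d\ge3$ is exactly $\binom n2+1$. When every pair of sources is constrained in at least one direction, we classify the identifiable models by a combinatorial rule. For arbitrary sets of conditions on uncorrelated sources we give a rank test, which is sufficient for $d\geq 4$ and, for graphs with at most one sink, necessary for $d\geq 6$. Finally, we classify all sets of conditions that identify the mixing matrix from the whole distribution; there $\lceil n/2\rceil$ conditions suffice.
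\end{abstract}

\maketitle

\section{Introduction}

In component analysis one observes $\x=A\s$, where $A\in\R^{n\times n}$ is an unknown invertible matrix and $\s$ is a vector of $n\ge2$ latent sources. If the sources are independent and at most one is Gaussian, then $\x$ determines the columns of $A$ up to order and scale \cite{Com94}. Independence is often hard to defend, so one would like to know how little of it is needed.

Ribot, Seigal and Zwiernik \cite[Theorem 1.3]{RSZa} replace independence by \emph{pairwise mean independence} (PMI): $\E(s_i\mid s_j)=\E(s_i)$ for all $i\neq j$. They show that $A$ is identifiable for sufficiently general PMI sources, using the covariance and one higher cumulant. We ask which of these $n(n-1)$ conditions are needed, and record a set of conditions as a directed graph.

\begin{definition}
Let $G$ be a directed graph on $[n]$ without loops or repeated arrows. A random vector $\s$ is \emph{$G$-mean independent} if $\E(s_i\mid s_j)=\E(s_i)$ for every arrow $j\to i$ of $G$. A pair $\{i,j\}$ is \emph{mutual} if $i\to j$ and $j\to i$. A set of vertices is \emph{closed} if no arrow leaves it, and a \emph{sink} is a vertex with no outgoing arrow. The graph is \emph{semicomplete} if every two vertices are joined by at least one arrow, and a \emph{tournament} if they are joined by exactly one.
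\end{definition}

PMI corresponds to the complete graph. The semicomplete graphs are those whose conditions force the sources to be uncorrelated, as PMI does.

\begin{remark}[Identifiability]
Sources have mean zero, unit variances, nonsingular covariance and finite moments. Let $\kappa_d$ be the $d$-th cumulant tensor and $\rSP(n)$ the group of signed permutation matrices. We say that $A$ is \emph{identifiable at order $d$} if the following holds for sufficiently general $\s$ in the model: whenever $\s'$ is in the model and $A'\s'$ has the same $\kappa_2$ and $\kappa_d$ as $A\s$, we have $A'\in A\cdot\rSP(n)$. Sufficiently general means that $(\kappa_2(\s),\kappa_d(\s))$ avoids the zeros of a polynomial that does not vanish on the whole model. We say that $A$ is \emph{identifiable from $\x$} if the same conclusion holds whenever $A'\s'$ and $A\s$ have the same law. In that case the polynomial may involve finitely many cumulants.
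\end{remark}

\begin{theorem}\label{thm:main}
Let $d\ge3$, let $G$ be semicomplete, and consider the model $\x=A\s$ with $G$-mean independent sources. Then $A$ is identifiable at order $d$ if and only if every closed set with at least two vertices contains a mutual pair.
\end{theorem}

\begin{corollary}\label{cor:min}
Let $d\geq 3$.
\begin{enumerate}
\item Over all directed graphs $G$, the least number of arrows for which $A$ is identifiable at order $d$ is $\binom n2+1$. It is attained by the conditions
\[
\E(s_i\mid s_j)=0\quad\text{for all } j<i,\qquad \E(s_{n-1}\mid s_n)=0 .
\]
\item Identifiability at order $d$ survives dropping any $2n-4$ or fewer of the PMI conditions, if each pair keeps at least one. It can fail after dropping $2n-3$.
\end{enumerate}
\end{corollary}

For $n\ge3$ this disproves \cite[Theorem 1.5]{RSZa}, which states that dropping a single PMI condition destroys identifiability. That statement is correct for $n=2$. The argument given for larger $n$ rotates the first two coordinates, but such a rotation does not preserve the vanishing of $\kappa_d(\s)_{31\dots1}$.

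The study of identifiability through zero patterns of cumulants is due to Mesters and Zwiernik \cite{MZ24}. They observe that a Jacobian of full rank need not give identifiability up to $\rSP(n)$. Their conjecture that the PMI pattern does give it is the subject of \cite{RSZb}, on which \cite{RSZa} rests. A coefficient test for uniqueness within the PMI pattern is given in \cite[Theorem 9.11]{Zha26}. One-sided conditions appear in \cite{MRSZ26}, where $A$ is assumed to be triangular up to a permutation. Corollary~\ref{cor:min} shows that adding one condition to the ordered ones removes the need for any assumption on $A$. Our proofs do not use these results.

With the whole distribution available, we can classify all graphs. Write $\In(i)=\{j: j\to i\}$.

\begin{theorem}\label{thm:law}
Let $G$ be any directed graph. In the model with $G$-mean independent sources, $A$ is identifiable from $\x$ if and only if there is no sink $i$ with $\In(i)\subseteq\In(k)$ for some $k\neq i$. The least possible number of arrows is $\lceil n/2\rceil$. If the sources are also assumed uncorrelated, then $A$ is identifiable from $\x$ if and only if $\In(i)\neq\In(k)$ for all distinct sinks $i,k$. In both cases the cumulants of order at most $2n+1$ suffice.
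\end{theorem}

Our last two results concern one cumulant and graphs that need not be semicomplete. Let $S^d(\R^n)$ be the space of symmetric tensors of order $d$, let $\so(n)$ be the space of skew-symmetric matrices, and put
\[
V_G=V_G^d=\{T\in S^d(\R^n): T_{ij\dots j}=0\text{ for all }j\to i\}.
\]
For $T\in V_G$, the Jacobian of these restrictions with respect to rotations is the linear map $J_T$ on $\so(n)$ with one row for each arrow:
\begin{equation}\label{eq:J}
J_T(\Omega)_{j\to i}=(d-1)\sum_k\Omega_{jk}T_{ikj\dots j}+\sum_k\Omega_{ik}T_{kj\dots j}.
\end{equation}

\begin{theorem}[Rank test]\label{thm:rank}
Let $d\ge4$, let $G$ have at most one sink, and consider uncorrelated $G$-mean independent sources. Suppose that for some $T\in V_G$ the matrix $J_T$ has rank $\binom n2$ after the deletion of any one row. Then $A$ is identifiable at order $d$. For $d\ge6$ the converse holds.
\end{theorem}

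\begin{theorem}\label{thm:degrees}
Let $d\ge4$ and $n_1,\dots,n_n\in\{0,\dots,n-1\}$. For uncorrelated $G$-mean independent sources, $A$ is identifiable at order $d$ for every graph $G$ with out-degrees $n_1,\dots,n_n$ if and only if
\begin{equation}\label{eq:landau}
\sum_{j\in K}n_j>\binom{|K|}2\qquad\text{for all }K\subseteq[n]\text{ with }|K|\ge2 .
\end{equation}
\end{theorem}

For instance, \eqref{eq:landau} holds if all out-degrees are at least $n/2$. Table~\ref{tab} summarizes the counts.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcc}
\hline
\textbf{Data} & \textbf{Conditions used in \cite{RSZa}} & \textbf{Least number of conditions}\\
\hline
$\kappa_2(\x)$ and $\kappa_d(\x)$, any $d\ge3$ & $n(n-1)$ & $n(n-1)/2+1$\\
the law of $\x$ & $n(n-1)$ & $\lceil n/2\rceil$\\
\hline
\end{tabular}
\caption{Mean independence conditions needed to identify $A$.}\label{tab}
\end{table}

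Our approach is to recover the axes of the sources from a linear dependency among the rows of $J_T$, which is a much sparser tensor than $T$. The idea comes from rigidity theory, where such dependencies are called stresses. Proposition~\ref{prop:dual} is modeled on Connelly's theorem \cite{Con05}, Theorem~\ref{thm:rank} parallels Hendrickson's redundancy condition \cite{Hen92}, and Lemma~\ref{lem:cover} is in the spirit of \cite{GHT10}. See \cite{CMNT23} for related links between rigidity and identifiability of tensors.

Section~\ref{sec:cum} reduces the problem to tensors, and Section~\ref{sec:stress} sets up the method. Sections~\ref{sec:four} and~\ref{sec:three} prove identifiability for $d\ge4$ and $d=3$. Section~\ref{sec:non} proves the converse statements, and Section~\ref{sec:law} proves Theorem~\ref{thm:law}.

\section{Cumulants of $G$-mean independent distributions}\label{sec:cum}

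The first part of the next lemma is the forward direction of \cite[Theorem 2.3]{RSZa}, one arrow at a time. The second shows that the cumulants satisfy no further equations.

\begin{lemma}\label{lem:cum}
If $\s$ is $G$-mean independent, then $\kappa_d(\s)\in V_G^d$ for all $d\ge2$. Conversely, fix $D\ge3$. Every tuple $(\Sigma,T_3,\dots,T_D)\in\prod_{d=2}^DV_G^d$ close enough to $(I,0,\dots,0)$, in which $\Sigma$ has unit diagonal, consists of the cumulants of a $G$-mean independent vector.
\end{lemma}

\begin{proof}
Let $j\to i$. The derivative of $\log\E e^{\mathrm i(as_i+bs_j)}$ in $a$ at $a=0$ is $\mathrm i\,\E(s_ie^{\mathrm ibs_j})/\E e^{\mathrm ibs_j}=0$. Differentiating in $b$ gives the first claim.

For the converse, let $\mu$ be the Gauss--Hermite quadrature rule with $D+1$ nodes. It is a probability measure whose first $2D+1$ moments are those of a standard Gaussian. Let $p_0=1,\ p_1=t,\dots,p_D$ be its orthonormal polynomials and put $p_\alpha(t)=\prod_kp_{\alpha_k}(t_k)$. For small $\theta$, let $\s$ have density $1+\sum_\alpha\theta_\alpha p_\alpha$ with respect to $\mu^{\otimes n}$. The sum is over $2\le|\alpha|\le D$, omitting all $\alpha=2e_j$ and all $\alpha=e_i+ke_j$ with $j\to i$. Then $\s$ has mean zero and unit variances, and $\E(s_ip_k(s_j))=0$ for $j\to i$ and $0\le k\le D$. The $p_k$ span all functions on the support of $\mu$, so $\s$ is $G$-mean independent. For each retained $\alpha$ we have $\E p_\alpha(\s)=\theta_\alpha$. Hence the cumulant indexed by $\alpha$ is a nonzero multiple of $\theta_\alpha$ plus a polynomial in the $\theta_\beta$ with $|\beta|<|\alpha|$. This triangular map is a homeomorphism, and $\theta=0$ gives $(I,0,\dots,0)$.
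\end{proof}

Write $(Q\bullet T)_{i_1\dots i_d}=\sum Q_{i_1j_1}\cdots Q_{i_dj_d}T_{j_1\dots j_d}$, so that $\kappa_d(Q\s)=Q\bullet\kappa_d(\s)$. Generic means outside a proper algebraic subset.

\begin{definition}
Let $W\subseteq S^d(\R^n)$ be a linear space. A tensor $w\in W$ is \emph{unique in $W$} if $Q\in\rO(n)$ and $Q\bullet w\in W$ imply $Q\in\rSP(n)$. The space $W$ is \emph{identifying} if a generic $w\in W$ is unique in $W$.
\end{definition}

We use standard facts about semialgebraic sets \cite{BCR98}. The non-unique tensors form a semialgebraic cone, so $W$ fails to be identifying exactly when this cone has interior in $W$. In that case semialgebraic choice gives a nonempty open set $\mathcal O\subseteq W$ and a smooth map
\begin{equation}\label{eq:choice}
Q:\mathcal O\to\rO(n)\setminus\rSP(n)\qquad\text{with}\qquad Q(w)\bullet w\in W .
\end{equation}

\begin{lemma}\label{lem:reduce}
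For uncorrelated $G$-mean independent sources, $A$ is identifiable at order $d$ if and only if $V_G$ is identifying.
\end{lemma}

\begin{proof}
If $A\s$ and $A'\s'$ share $\kappa_2$ and $\kappa_d$, then $Q=(A')^{-1}A$ is orthogonal and $Q\bullet\kappa_d(\s)=\kappa_d(\s')\in V_G$. Conversely, if $V_G$ is not identifying, there are open sets of arbitrarily small $T\in V_G$ with $Q\bullet T\in V_G$ for some $Q\notin\rSP(n)$. By Lemma~\ref{lem:cum}, both $T$ and $Q\bullet T$ come from sources in the model.
\end{proof}

\section{Component analysis via stresses}\label{sec:stress}

Let $d\ge3$ and $m=\binom n2$. We view symmetric tensors as forms in $z_1,\dots,z_n$, where $z_{i_1}\cdots z_{i_d}$ is the symmetrization of $e_{i_1}\otimes\dots\otimes e_{i_d}$. Then $\ip T{z_{i_1}\cdots z_{i_d}}=T_{i_1\dots i_d}$, and
\[
U_G:=V_G^\perp=\operatorname{span}\{z_j^{d-1}z_i: j\to i\}.
\]
We write $U_\pmi$ when $G$ is complete. Elements of $U_G$ are written
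\[
w=\sum_jz_j^{d-1}\ell_j,\qquad \ell_j=\sum_ic_{ji}z_i,\qquad c_{ji}=0\text{ unless }j\to i .
\]
Infinitesimal rotations act as derivations: $\Omega\in\so(n)$ sends $z_j$ to $v_j:=\sum_k\Omega_{jk}z_k$. We have $\ip{\Omega T}w=-\ip T{\Omega w}$ and $J_T(\Omega)_{j\to i}=\ip T{\Omega(z_j^{d-1}z_i)}$. For $K\subseteq[n]$, we write $\rO(K)$ and $\so(K)$ for the transformations that involve only the coordinates in $K$.

\begin{lemma}\label{lem:rankone}
Let $u,v$ be nonzero linear forms. If $v^{d-1}u\in U_G$, then $v$ is a multiple of some $z_j$, and $u\in\operatorname{span}\{z_i:j\to i\}$.
\end{lemma}

\begin{proof}
No $z_a^d$ occurs, so $u$ and $v$ have disjoint supports. If $v$ involved $z_a$ and $z_b$, and $u$ involved $z_c$, then $z_a^{d-2}z_bz_c$ would occur.
\end{proof}

\begin{definition}
A tensor $w\in W$ is \emph{regular in $W$} if $\Omega\in\so(n)$ and $\Omega w\in W$ imply $\Omega=0$. A \emph{stress} of $T\in V_G$ is a tensor $w\in U_G$ with $\ip T{\Omega w}=0$ for all $\Omega\in\so(n)$. A \emph{regular pair} for $G$ is a tensor $T$, regular in $V_G$, together with a stress of $T$ that is regular in $U_G$.
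\end{definition}

Thus $T$ is regular in $V_G$ if and only if $J_T$ is injective, and $w$ is a stress if and only if $(c_{ji})$ lies in the left kernel of $J_T$. The map
\[
\Phi:\rO(n)\times W\to S^d(\R^n),\qquad \Phi(Q,w)=Q\bullet w,
\]
is an immersion at $(Q,w)$ exactly when $w$ is regular. If $W$ has no regular element, the constant rank theorem gives a fiber of positive dimension through $(I,w)$ for generic $w$. So an identifying space has regular elements.

\begin{lemma}\label{lem:generic}
Suppose $G$ has a regular pair, and let $f$ be a nonzero polynomial on $U_G$. Then a generic $T\in V_G$ has a stress $w$ with $f(w)\ne0$.
\end{lemma}

\begin{proof}
Let $(T_0,w_0)$ be a regular pair. The linear equations $\ip T{\Omega w}=0$ in $T\in V_G$ have full rank $m$ for $w$ near $w_0$. So we may pick $w_1$ near $w_0$ with $f(w_1)\neq0$, and a solution $T_1$ near $T_0$. Then $T_1$ is regular. For regular $T$, the orthogonal projection $\Pi_T$ of $U_G$ onto the stresses of $T$ is rational in $T$. The rational function $f(\Pi_Tw_1)$ is nonzero at $T_1$.
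\end{proof}

\begin{proposition}\label{prop:dual}
If $G$ has a regular pair and $U_G$ is identifying, then $V_G$ is identifying.
\end{proposition}

\begin{proof}
Suppose not, and take a map \eqref{eq:choice} for $V=V_G$. By Lemma~\ref{lem:generic}, some regular $T\in\mathcal O$ has a stress $w$ that is unique in $U_G$. Put $Q=Q(T)$ and $T'=Q\bullet T$. Differentiating the relation $Q(T)\bullet T\in V$ gives $Q\bullet V\subseteq V+\so(n)T'$. Also $Q\bullet(\so(n)T)=\so(n)T'$. Hence
\[
Q\bullet(V+\so(n)T)\subseteq V+\so(n)T' .
\]
The left side has dimension $\dim V+m$, so equality holds. Since $w$ is orthogonal to $V+\so(n)T$, the tensor $Q\bullet w$ is orthogonal to $V$. So $Q\bullet w\in U_G$, which forces $Q\in\rSP(n)$, a contradiction.
\end{proof}

\section{Cumulants of order at least four}\label{sec:four}

\begin{lemma}\label{lem:Ufour}
If $d\ge4$ and $G$ has at most one sink, then $U_G$ is identifying.
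\end{lemma}

\begin{proof}
Define a symmetric matrix by $M(w)_{ab}=\sum_{k,i_3,\dots,i_d}w_{abi_3\dots i_d}\,w_{kki_3\dots i_d}$. Then $M(Q\bullet w)=QM(w)Q^\top$ for $Q\in\rO(n)$. For $w\in U_G$, the nonzero entries are $w_{j\dots ji}=c_{ji}/d$, up to permuting indices. If $w_{kki_3\dots i_d}\ne0$, then $i_3,\dots,i_d$ are not all equal, and so $w_{abi_3\dots i_d}\neq0$ forces $a=b$. Hence $M(w)$ is diagonal, with
\[
M(w)_{jj}=\frac{d-2}{d^2}\sum_ic_{ji}^2\quad(d\ge5),\qquad M(w)_{jj}=\frac18\sum_ic_{ji}(c_{ji}+c_{ij})\quad(d=4).
\]
The monomial $c_{ji}^2$ occurs only in $M(w)_{jj}$, and there is at most one sink. So the diagonal entries are distinct for generic $w$. If $Q\bullet w\in U_G$, then $QM(w)Q^\top$ is diagonal too, and hence $Q\in\rSP(n)$.
\end{proof}

\begin{lemma}\label{lem:equiv}
Let $d\ge4$ and let $G$ have at most one sink. The following are equivalent.
\begin{enumerate}
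\item[(a)] For some $T\in V_G$, the matrix $J_T$ has rank $m$ after the deletion of any one row.
\item[(b)] Some regular $T\in V_G$ has a stress with $\ell_j\neq0$ for at least $n-1$ indices $j$.
\item[(c)] $G$ has a regular pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (a) says that some regular $T$ has a stress with $c_{ji}\neq0$ for all arrows. So (a) implies (b), and (c) implies (a) by Lemma~\ref{lem:generic}. Let $(T,w)$ be as in (b), and put $\mathfrak k=\{\Omega:\Omega w\in U_G\}$. We have
\[
\Omega w=\sum_j\bigl((d-1)z_j^{d-2}v_j\ell_j+z_j^{d-1}\Omega\ell_j\bigr),
\]
where $v_j$ and $\ell_j$ do not involve $z_j$. For $d\ge5$, the terms of degree $d-2$ in $z_j$ give
\begin{equation}\label{eq:vl}
\Omega w\in U_G\ \Longrightarrow\ v_j\ell_j=0\text{ for all }j .
\end{equation}
A skew-symmetric matrix with $n-1$ zero rows is zero, so $\mathfrak k=0$.

Let $d=4$. The pairs $(T,w)$ as in (b) form a manifold, with tangent space
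\[
\{(\delta,u)\in V_G\times U_G:\ip\delta{\Omega w}+\ip T{\Omega u}=0\text{ for all }\Omega\}.
\]
Choose $(T,w)$ on it so that the set $B$ of mutual pairs $\{j,a\}$ with $c_{ja}=c_{aj}$ is as small as possible. Then these $|B|$ equalities hold at all nearby points of the manifold. If $u\in U_G$ satisfies $\ip T{\Omega u}=0$ for all $\Omega\in\mathfrak k$, then $(\delta,u)$ is tangent for some $\delta$, so the coefficients of $u$ satisfy the same equalities. Therefore $|B|\le\dim\mathfrak k$.

For $\Omega\in\mathfrak k$, the coefficients of $z_j^2z_az_b$, of $z_j^2z_a^2$ and of $z_j^4$ in $\Omega w$ give
\[
v_j\ell_j=\sum_a\Omega_{ja}c_{ja}z_a^2,\qquad \Omega_{ja}(c_{ja}-c_{aj})=0,\qquad\sum_a\Omega_{ja}c_{ja}=0 .
\]
Let $B'$ consist of the pairs in $B$ with $c_{ja}\ne0$. By the second equation, $\Omega_{ja}c_{ja}=0$ for $\{j,a\}\notin B'$. If $\Omega$ also vanishes on $B'$, the first equation gives $v_j\ell_j=0$ for all $j$, so $\Omega=0$. Thus $\mathfrak k$ embeds in $\R^{B'}$. If $B'\neq\varnothing$, the third equation gives $\dim\mathfrak k<|B'|\le|B|$, a contradiction. So $B'=\varnothing$ and $\mathfrak k=0$.
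\end{proof}

Lemmas~\ref{lem:reduce}, \ref{lem:Ufour} and~\ref{lem:equiv} and Proposition~\ref{prop:dual} prove the first part of Theorem~\ref{thm:rank}.

\begin{proposition}\label{prop:landau}
If $d\ge4$ and the out-degrees of $G$ satisfy \eqref{eq:landau}, then $V_G$ is identifying.
\end{proposition}

\begin{proof}
Taking $|K|=2$ shows that $G$ has at most one sink, so it suffices to verify Lemma~\ref{lem:equiv}(b). Consider a matrix whose row $j\to i$ is a generic linear combination of the $\Omega_{jk}$, $k\neq j$, with independent coefficients for different rows. Its columns are indexed by pairs of vertices. A nonempty set of pairs with union $K$ has at most $\binom{|K|}2$ elements and meets $\sum_{j\in K}n_j$ rows. By \eqref{eq:landau} and Hall's marriage theorem, the matrix has rank $m$ after the deletion of any row. So some dependency involves every row.

Invertible row operations among the rows with tail $j$ bring them to the form
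\[
\Omega_{ji}+\sum_{k\ne j,\ j\not\to k}\theta_{jik}\Omega_{jk}\qquad(j\to i).
\]
The rank is still $m$, and some dependency involves a row from every tail. By \eqref{eq:J}, the new matrix is $J_T$ for the tensor $T\in V_G$ with $T_{j\dots j}=-1$, with $T_{ikj\dots j}=\theta_{jik}/(d-1)$ for the triples above, and with all other entries zero. This is well defined because $j$ is the only repeated index of $T_{ikj\dots j}$ when $d\geq4$.
\end{proof}

\section{Cumulants of order three}\label{sec:three}

Call $G$ \emph{admissible} if it is semicomplete, has at least two vertices, and every closed set with at least two vertices contains a mutual pair. This section proves the following.

\begin{proposition}\label{prop:three}
If $d=3$ and $G$ is admissible, then $V_G$ is identifying.
\end{proposition}

By Proposition~\ref{prop:dual}, it follows from Lemmas~\ref{lem:Uthree} and~\ref{lem:pair} below. We use three facts about semicomplete graphs. Their closed sets are nested, directly from the definition. They have Hamiltonian paths (R\'edei). If strongly connected, they have Hamiltonian cycles (Camion). See \cite{BG09} for the last two.

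For a vertex $r$ and a linear form $y=\sum_{a\ne r}y_az_a$, let $R_{r,y}\in\so(n)$ send $z_r\mapsto-y$ and $z_a\mapsto y_az_r$. If $w\in U_\pmi$ does not involve $z_r$, then $R_{r,y}w=z_r\partial_yw$, where
\begin{equation}\label{eq:partial}
\partial_yw=\sum_j\ip y{\ell_j}z_j^2+2\sum_{a<b}(y_ac_{ab}+y_bc_{ba})z_az_b .
\end{equation}

\subsection{Uniqueness for stresses}

Over the reals, uniqueness on an open set need not imply generic uniqueness. The next lemma gives a condition under which it does.

\begin{lemma}\label{lem:cover}
Suppose that the non-regular elements of $W$ have codimension at least two, and that the unique elements contain a nonempty open set. Then $W$ is identifying.
\end{lemma}

\begin{proof}
Let $N$ be the set of non-regular elements and let $N'=W\cap(\rO(n)\bullet N)$, a closed semialgebraic set. The map $\Phi$ is an immersion at each point of $\rO(n)\times(N'\setminus N)$, and sends this set into $\rO(n)\bullet N$. Hence $\dim N'\le\dim N$, and $W^\circ=W\setminus N'$ is open, dense and connected.

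Let $H=\{P\in\rSP(n):P\bullet W=W\}$. Let $\mathcal C$ be the set of $w\in W^\circ$ that can be written as $\Phi(Q,w')$ with $Q\notin H$, in such a way that $\Phi$ parametrizes the same germ of analytic manifold near $(Q,w')$ as near $(I,w)$. This set is open.

It is also closed in $W^\circ$. Let $w_k=\Phi(Q_k,w_k')\in\mathcal C$ tend to $w\in W^\circ$. By compactness, assume $(Q_k,w'_k)\to(Q,w')$. Then $w'$ is regular, so $\Phi$ is injective near $(Q,w')$. If $Q\in H$, then $\Phi(Q_k,w_k')=\Phi(Q,Q^{-1}\bullet w_k)$ forces $Q_k=Q$ for large $k$, a contradiction. The two analytic manifolds through $w$ share open subsets arbitrarily close to $w$, so their germs agree by the identity theorem. Hence $w\in\mathcal C$.

Suppose $W$ is not identifying, and take a map \eqref{eq:choice}. For $w\in\mathcal O\cap W^\circ$, the identity $\Phi(P,w)=\Phi(PQ(w)^{-1},Q(w)\bullet w)$ shows that one germ contains the other. They have equal dimension, so $w\in\mathcal C$. Therefore $\mathcal C=W^\circ$. A unique element of $\mathcal C$ lies in one of the finitely many proper subspaces $W\cap(P\bullet W)$ with $P\in\rSP(n)\setminus H$. So the unique elements are nowhere dense, a contradiction.
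\end{proof}

In the next two lemmas we allow complex coefficients in $w$ and $\Omega$.

\begin{lemma}\label{lem:cycle}
Let $n\geq 2$ and $w=\sum_{j=1}^nc_jz_j^2z_{j+1}$, with indices modulo $n$. If at most one $c_j$ is zero, then $w$ is regular in $U_\pmi$.
\end{lemma}

\begin{proof}
Assume $c_j\ne0$ for $j<n$. Modulo $U_\pmi$,
\[
\Omega w\equiv\sum_jc_j\Bigl(\Omega_{j+1,j}z_j^3+2\sum_{k\ne j,j+1}\Omega_{jk}z_jz_{j+1}z_k\Bigr).
\]
Suppose this vanishes. The cubes give $c_j\Omega_{j,j+1}=0$ for all $j$. If $n\geq 3$, then $\Omega_{1n}=0$ as well: use the cubes if $c_n\neq0$, and the coefficient of $z_nz_1z_2$ if $c_n=0$. Only the terms with $k\neq j-1,j,j+1$ remain, and their monomials are distinct. So the first $n-1$ rows of $\Omega$ vanish, and $\Omega=0$.
\end{proof}

\begin{lemma}\label{lem:codim}
If $G$ is admissible, the non-regular elements of $U_G$ have codimension at least two.
\end{lemma}

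\begin{proof}
It suffices to prove this over $\C$. The non-regular elements form an algebraic cone. So it is enough to show that they have codimension at least two within some linear subspace of $U_G$.

\emph{Case 1: $G$ is strongly connected.} Use the subspace given by a Hamiltonian cycle, and Lemma~\ref{lem:cycle}. This even shows that, outside codimension two, elements of $U_G$ are regular in $U_\pmi$.

\emph{Case 2: $G$ consists of a sink $r$ and a strongly connected set $C$ with $|C|\ge2$.} Write $w=w_C+z_rh$ with $h=\sum_{j\in C}c_{jr}z_j^2$, and $\Omega=\Omega_C+R_{r,y}$ with $\Omega_C\in\so(C)$. Then
\[
\Omega w=(\Omega_Cw_C-yh)+z_r(\partial_yw_C+\Omega_Ch)+2z_r^2\sum_jc_{jr}y_jz_j .
\]
Suppose $\Omega w\in U_G$. Since $r$ is a sink, $c_{jr}y_j=0$ for all $j$. So $yh\in U_\pmi$, and hence $\Omega_Cw_C\in U_\pmi$. Outside codimension two, Case 1 gives $\Omega_C=0$. If $y$ has two nonzero entries, then two of the $c_{jr}$ vanish. If $y_j$ is its only nonzero entry, then $c_{jr}=0$, and \eqref{eq:partial} gives $c_{ji}=0$ for every arrow $j\to i$ within $C$. Both events have codimension at least two.

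\emph{General case.} Let $K$ be the smallest closed set with at least two vertices. Every vertex of $K$ that is not a sink reaches all of $K$, so the graph induced on $K$ falls under Case 1 or Case 2. Every $r\notin K$ points to all of $K$. Consider the subspace of tensors
\[
w=w_K+\sum_{r\notin K}z_r^2\ell_r ,
\]
where $w_K\in U_G$ and the $\ell_r$ involve only the variables in $K$. Write $\Omega=\Omega_K+\sum_{r\notin K}R_{r,y^r}+\Omega'$, with $\Omega_K\in\so(K)$, with $y^r$ supported on $K$, and with $\Omega'\in\so([n]\setminus K)$. Suppose $\Omega w\in U_G$ and sort its terms by the variables outside $K$. As $K$ is closed, we get, for distinct $r,r'\notin K$,
\[
\Omega_Kw_K\in U_G,\qquad\Omega_{rr'}(\ell_r-\ell_{r'})=0,\qquad\partial_{y^r}w_K=2y^r\ell_r,\qquad\ip{y^r}{\ell_r}=0 .
\]
Outside codimension two, $w_K$ is regular for the graph induced on $K$, hence nonzero, and the $\ell_r$ are distinct. Then $\Omega_K=\Omega'=0$. Suppose $y^r\ne0$. Evaluating the third equation at the point $y^r$ and using the fourth gives $w_K(y^r)=0$. So $[y^r]$ lies on a projective hypersurface of dimension $|K|-2$, and it determines $\ell_r$ by the third equation. This confines $\ell_r\in\C^K$ to a set of codimension at least two.
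\end{proof}

\begin{lemma}\label{lem:path}
For every $n\ge1$ there are $c_j>0$ such that $\sum_{j<n}c_jz_j^2z_{j+1}$ is unique in $U_\pmi$.
\end{lemma}

\begin{proof}
Call an orthonormal basis $q_1,\dots,q_n$ a \emph{frame} of $w$ if $w(q_a,q_b,q_c)=0$ whenever $a,b,c$ are all equal or all distinct. This says that $Q\bullet w\in U_\pmi$, where $Q$ has rows $q_a$. Call the frame \emph{standard} if $Q\in\rSP(n)$.

The case $n=1$ is trivial. Let $w'$ be the cubic in $z_2,\dots,z_n$ given by induction, and note that $w'$ is even in $z_2$. Suppose that $w_\varepsilon=z_1^2z_2+\varepsilon w'$ has a nonstandard frame $(q_a)$ along a sequence $\varepsilon\downarrow0$. Pass to a subsequence with $q_a\to\bar q_a$. The limit is a frame of $z_1^2z_2$, so by Lemma~\ref{lem:rankone} we may assume $\bar q_1=e_1$. Put
\[
\alpha_a=\ip{q_a}{e_1},\qquad\beta_a=\ip{q_a}{e_2},\qquad\rho^2=\sum_{a\ge2}\alpha_a^2=1-\alpha_1^2 .
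\]
If $\rho=0$, then $q_2,\dots,q_n$ is a frame of $w'$, and $(q_a)$ is standard. So $\rho>0$. We may assume that $\rho^{-1}\sum_{a\ge2}\alpha_aq_a$ tends to a unit vector $y\perp e_1$.

The component of $q_1$ orthogonal to $e_1$ has norm $\rho$. Hence $w_\varepsilon(q_1,q_1,q_1)=0$ gives $\beta_1=O(\varepsilon\rho^3)$. Since $\sum_a\alpha_a\beta_a=0$, we get $y\perp e_2$. For distinct $a,b\ge2$, the equation $w_\varepsilon(q_1,q_a,q_b)=0$ gives $\alpha_a\beta_b+\alpha_b\beta_a=O(\varepsilon\rho)$. So the matrix $ye_2^\top+e_2y^\top$ is diagonal in the basis $(\bar q_a)$. Its eigenvalues $\pm1$ are simple, so we may assume
\[
\bar q_2=(y+e_2)/\sqrt2,\qquad\bar q_3=(y-e_2)/\sqrt2 .
\]
For $a=2,3$ we have $\alpha_a^2\beta_a/\varepsilon=-w'(q_a,q_a,q_a)$. The two right sides have the same limit, because $w'$ is even in $z_2$. The two left sides are $(\rho^2/\varepsilon)(\pm2^{-3/2}+o(1))$, with opposite signs. Hence $\rho^2/\varepsilon\to0$. For $a,b,c\ge2$ we have $w_\varepsilon(q_a,q_b,q_c)/\varepsilon=w'(q_a,q_b,q_c)+O(\rho^2/\varepsilon)$. So $\bar q_2,\dots,\bar q_n$ is a nonstandard frame of $w'$, a contradiction.
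\end{proof}

\begin{lemma}\label{lem:Uthree}
If $G$ is admissible, then $U_G$ is identifying.
\end{lemma}

\begin{proof}
Label the vertices along a Hamiltonian path. The cubic $w$ of Lemma~\ref{lem:path} then lies in $U_G$, and it is regular in $U_\pmi$ by Lemma~\ref{lem:cycle}. We claim that all nearby elements of $U_\pmi$ are unique in $U_\pmi$. Otherwise there are $w_k\to w$ and $Q_k\notin\rSP(n)$ with $Q_k\bullet w_k\in U_\pmi$. Every limit point of the $Q_k$ lies in $\rSP(n)$, which preserves $U_\pmi$, so we may assume $Q_k\to I$. This contradicts the injectivity of $\Phi$ near $(I,w)$. Now apply Lemmas~\ref{lem:cover} and~\ref{lem:codim}.
\end{proof}

\subsection{Existence of regular pairs}

\begin{lemma}\label{lem:pair}
Every admissible graph has a regular pair.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=2$, take $T=z_1^3+z_2^3$ and $w=z_1^2z_2+z_2^2z_1$. Let $n\ge3$.

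\emph{Adding a vertex.} Suppose that $G'=G-r$ is admissible. We show that $G$ has a regular pair unless
\begin{equation}\label{eq:dagger}
\text{$G'$ has a closed set of size one or two, and every non-sink of $G'$ points to $r$.}
\end{equation}
By induction and Lemma~\ref{lem:generic}, $G'$ has a regular pair $(T',w)$ in which $T'$ and $w$ avoid any given proper algebraic sets. Put $T=T'+z_r^3$, and write $\Omega=\Omega'+R_{r,y}$ with $\Omega'\in\so([n]\setminus r)$. The rows of $J_T(\Omega)$ indexed by arrows of $G'$ equal $J_{T'}(\Omega')$. So $w$ is a stress of $T$, and $J_T(\Omega)=0$ forces $\Omega'=0$. The remaining rows are then $y_i$ for $r\to i$, and $-\sum_ky_kT'_{kjj}$ for $j\to r$. As $G$ is semicomplete, their vanishing forces $y=0$ when $T'=\sum_{j\neq r}z_j^3$, and hence for generic $T'$. So $T$ is regular.

If $\Omega w=\Omega'w+z_r\partial_yw$ lies in $U_G$, then $\Omega'=0$, and \eqref{eq:partial} gives
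\[
y_ac_{ab}+y_bc_{ba}=0\quad(a\ne b),\qquad\ip y{\ell_j}=0\quad(j\not\to r).
\]
Suppose $y\ne0$, with support $Y$. Since $w$ is generic, the first equations show that $Y$ is closed in $G'$ and that all pairs in $Y$ are mutual. Three elements $a,b,k\in Y$ would give $c_{ab}c_{bk}c_{ka}=-c_{ba}c_{kb}c_{ak}$, which fails generically. So either $Y$ is a sink of $G'$, or $Y=\{a,b\}$ and $y$ is proportional to $c_{ba}z_a-c_{ab}z_b$. Every vertex of $G'$ outside $Y$ points to all of $Y$. In both cases, therefore, $\ip y{\ell_j}\ne0$ for every non-sink $j$ of $G'$, by genericity. The second equations now give \eqref{eq:dagger}.

\emph{Choosing the vertex.} There is a vertex $r$ such that every nonempty closed set of $G-r$ contains a mutual pair. If $G$ has a sink, take it as $r$. Otherwise, the smallest nonempty closed set contains a mutual pair. Every vertex can reach this pair, and we take $r$ at maximal distance to it. Then $G-r$ is admissible and has no sink.

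We are done unless \eqref{eq:dagger} holds. In that case $G-r$ has a closed mutual pair, say $\{1,2\}$, and all vertices of $G-r$ point to $r$. If $n\ge4$, pick $r'\notin\{1,2,r\}$. Every vertex other than $1$ and $r$ points to $1$, so $G-r'$ is admissible. Condition \eqref{eq:dagger} fails for $r'$, because $1\to2$ and $1\not\to r'$.

It remains to treat $n=r=3$. By symmetry, either $3$ is a sink or $3\to1$. Set $t=0$ in the first case and $t=1$ in the second. Let $T_{111}=2$ and $T_{123}=1/2$, with all other entries zero, and let
\[
w=z_1^2(2z_2+z_3)-3z_2^2z_3+t\,z_1(z_2^2+z_3^2).
\]
Put $(\alpha,\beta,\gamma)=(\Omega_{12},\Omega_{13},\Omega_{23})$. The expression \eqref{eq:J} for $1\to2$, $1\to3$, $2\to3$, $2\to1$, $3\to1$ equals
\[
\beta-2\alpha,\qquad\alpha-2\beta,\qquad-\alpha,\qquad\gamma,\qquad-\gamma .
\]
So $T$ is regular and $w$ is a stress. The coefficients of $z_1^3,z_2^3,z_3^3$ in $\Omega w$ are $-2\alpha-\beta$, $3\gamma+t\alpha$ and $t\beta$. For $t=0$, the monomial $z_3^2z_1\notin U_G$ has coefficient $2\beta$. So $w$ is regular in both cases.
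\end{proof}

\section{Generic non-identifiability}\label{sec:non}

\subsection{Counting obstructions}

\begin{lemma}\label{lem:tournament}
Let $d\ge3$. Suppose that a closed set $K$ with $|K|\ge2$ induces a tournament, and that every vertex outside $K$ points to all of $K$. Then $V_G$ is not identifying.
\end{lemma}

\begin{proof}
The group $\rO(K)$ preserves the restrictions with tails outside $K$. The other restrictions involve only the subtensor indexed by $K$. So we may assume $K=[n]$, and also $1\to2$. The tensor $T_0=\sum_jz_j^d$ is regular, because $J_{T_0}(\Omega)_{j\to i}=\Omega_{ij}$. As $G$ has $m$ arrows, $\Phi:\rO(n)\times V_G\to S^d(\R^n)$ is a local diffeomorphism at $(I,T_0)$.

Let $Q$ have rows $(e_1+e_2)/\sqrt2$, $(e_2-e_1)/\sqrt2$, $e_3,\dots,e_n$. Then $Q\bullet T_0\in V_G$. For every $T\in V_G$ near $Q\bullet T_0$, we can write $Q^{-1}\bullet T=P\bullet T'$ with $P$ near $I$ and $T'\in V_G$. Since $QP\notin\rSP(n)$, no such $T$ is unique.
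\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sources are uncorrelated, so Lemma~\ref{lem:reduce} applies. If $G$ is not admissible, use Lemma~\ref{lem:tournament}. For semicomplete $G$, the difference $\sum_{j\in K}n_j-\binom{|K|}2$ counts the mutual pairs in $K$ and the arrows leaving $K$. So an admissible graph satisfies \eqref{eq:landau}, and we conclude by Propositions~\ref{prop:landau} and~\ref{prop:three}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
(1) In the displayed graph, every closed set with at least two vertices contains the mutual pair $\{n-1,n\}$. Now let $G$ have $g\le m$ arrows and $p$ adjacent pairs. If $p=m$, then $G$ is a tournament, and Theorem~\ref{thm:main} applies. If $p<m$, consider the map $(A,\kappa_2(\s),\kappa_d(\s))\mapsto(\kappa_2(\x),\kappa_d(\x))$ on the open set of parameters given by Lemma~\ref{lem:cum}. The dimension of the domain exceeds that of the target by $2m-p-g>0$, so generic fibers have positive dimension. Within a fiber, $A$ determines the other parameters. So infinitely many matrices $A$ occur.

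(2) If a closed set $K$ has no mutual pair, then every pair of vertices that meets $K$ lacks an arrow. For $|K|\ge2$ there are at least $2n-3$ such pairs. Conversely, deleting all arrows out of $1$ and $2$ except $1\to2$ removes $2n-3$ arrows and leaves a semicomplete graph that is not admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Sufficiency is Proposition~\ref{prop:landau}. If \eqref{eq:landau} fails, choose $K$ with $|K|\ge2$ to maximize $\delta(K)=\binom{|K|}2-\sum_{j\in K}n_j$, so that $\delta(K)\ge0$. Maximality gives $n_j\ge|K|$ for $j\notin K$, so we can let each such $j$ point to all of $K$. The rows of $J_T$ with tails outside $K$ then vanish on $\so(K)$. If $\delta(K)>0$, no $T$ is regular, however the other arrows are chosen. If $\delta(K)=0$, then $\sum_{j\in L}n_j\ge\binom{|L|}2$ for all $L\subseteq K$, with equality for $L=K$. By Landau's theorem \cite{Lan53}, this is exactly the condition for $(n_j)_{j\in K}$ to be the out-degrees of a tournament on $K$. Apply Lemma~\ref{lem:tournament}.
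\end{proof}

\begin{example}
Theorem~\ref{thm:degrees} fails for $d=3$. Let $n=7$, let $6$ and $7$ be joined in both directions to all other vertices, and add the arrow $1\to2$. The out-degrees $(3,2,2,2,2,6,6)$ satisfy \eqref{eq:landau}. Only the eleven rows of $J_T$ with tails in $[5]$ can be nonzero on $\so([5])$. They satisfy two relations there, because $z_k(z_1^2+\dots+z_5^2)$ is invariant for $k=6,7$. As $\dim\so(5)=10$, no $T$ is regular.
\end{example}

\subsection{Necessity of the rank test}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:rank}]
Let $d\ge6$ and $V=V_G$. Suppose that $V$ is identifying but that the conditions of Lemma~\ref{lem:equiv} fail. Take $T\in V$ generic, and hence regular. Let $E_K$ be the set of arrows with tail in $K$. Call $K$ \emph{tight} if $|K|\ge2$ and $J_T(\so(K))$ contains the coordinate subspace $\R^{E_K}$.

\emph{Step 1: there is a tight set.} Let $K$ be the set of $j$ such that $\ell_j=0$ for all stresses of $T$. Then $|K|\ge2$, since (b) fails. By genericity, $K$ is the same for all tensors near $T$. Any $\xi\in\R^{E_K}$ is orthogonal to the left kernel of $J_T$, so $\xi=J_T(\Omega)$ for some $\Omega$. Let $w$ be a stress with $\ell_j\neq0$ for all $j\notin K$. Given $\delta\in V$, extend $w$ to a smooth family of stresses $w_t$ of $T+t\delta$. Differentiating at $t=0$ gives $\ip\delta{\Omega w}=-\ip T{\Omega\dot w}$. This is zero, since the coefficients of $\dot w$ vanish on $E_K$. So $\Omega w\in U_G$, and \eqref{eq:vl} gives $\Omega\in\so(K)$.

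From now on, let $K$ be a minimal tight set and put $\mathfrak z=J_T^{-1}(\R^{E_K})\subseteq\so(K)$. Then $\dim\mathfrak z=|E_K|>0$, as there is at most one sink. The indices of the rows that do not vanish identically on $\mathfrak z$ form a tight subset of $K$. By minimality, a generic $\Omega\in\mathfrak z$ has $v_j\ne0$ for all $j\in K$. Fix such an $\Omega$.

\emph{Step 2: the forms $z_j^{d-3}v_j^2z_i$, for $j\to i$ in $E_K$, are linearly independent.} Suppose $\sum_{j\in K}z_j^{d-3}v_j^2\ell_j=0$ with some $\ell_j\ne0$. For $d\ge7$, distinct summands share no monomial, a contradiction. For $d=6$ they can share only monomials $z_j^3z_k^3$. So $v_j^2\ell_j$ is a combination of cubes of variables. It has a repeated factor, so it is a multiple of a single $z_k^3$. Then $v_k^2\ell_k$ is likewise a nonzero multiple of $z_j^3$. So $\{j,k\}$ is mutual and, by genericity of $\Omega$, rows $j$ and $k$ of every element of $\mathfrak z$ are supported on $\{j,k\}$. By \eqref{eq:J}, the rows $j\to k$ and $k\to j$ of $J_T$ are then linearly dependent on $\mathfrak z$. This contradicts tightness.

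\emph{Step 3: the restrictions with tails outside $K$.} Let $\pi$ be the projection of $S^d(\R^n)$ onto the entries $T_{kj\dots j}$ with $j\notin K$ and $k\in[n]$. It commutes with $\rO(K)$. The action map $\rO(K)\times\pi(V)\to\pi(S^d(\R^n))$ has constant rank near $(I,\pi T)$, by genericity, and the kernel of its derivative there projects isomorphically onto $\mathfrak z$. The constant rank theorem has two consequences. First, there is a smooth curve $Q_t\in\rO(K)$ with
\[
\pi(Q_t\bullet T)\in\pi(V),\qquad Q_t^{-1}\bullet z_j=z_j+tv_j+O(t^2).
\]
Second, a neighborhood $\mathcal W$ of $(I,\pi T)$ maps onto a submanifold $\mathcal Y$ of dimension $\dim\pi(V)+\dim\rO(K)-|E_K|$. Since $\dim\pi^{-1}(\pi V)=\dim V+|E_K|$, we get $\dim\pi^{-1}(\mathcal Y)=\dim V+\dim\rO(K)$.

\emph{Step 4: a second solution.} Let $\mathcal P$ be the span of the monomials with all exponents at most $d-3$. Every $P\in\mathcal P$ satisfies $P\in V$, $\pi P=0$ and $J_P=0$. For $j\to i$ in $E_K$,
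\[
(Q_t\bullet P)_{ij\dots j}=\binom{d-1}2t^2\,\ip P{z_j^{d-3}v_j^2z_i}+O(t^3).
\]
The forms of Step 2 lie in $\mathcal P$. So for small $t\ne0$, these entries take arbitrary values as $P$ varies. Fix such a $t$, and choose $P$ so that $T_0=T+P$ satisfies $Q_t\bullet T_0\in V$. As $T_0$ is regular, $\Phi:\rO(K)\times V\to\pi^{-1}(\mathcal Y)$ is a local diffeomorphism near $(I,T_0)$. For $T_1\in V$ near $Q_t\bullet T_0$ we have $(Q_t^{-1},\pi T_1)\in\mathcal W$, so $Q_t^{-1}\bullet T_1$ lies in $\pi^{-1}(\mathcal Y)$, near $T_0$. A rotation near $I$ therefore carries it into $V$. So no such $T_1$ is unique, a contradiction.
\end{proof}

\begin{remark}\label{rem:six}
Suppose $G$ has at most $m$ arrows, with any number of sinks, and $T$ is regular. Then $J_T$ is bijective, and Steps 2--4 apply with $K=[n]$ and $\mathfrak z=\so(n)$. So for $d\ge6$, the minimum in Corollary~\ref{cor:min} is unchanged if uncorrelatedness is granted as a separate assumption.
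\end{remark}

\section{Identifiability from the distribution}\label{sec:law}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
If $i$ is a sink with $\In(i)\subseteq\In(k)$, then replacing $s_i$ by a rescaling of $s_i+s_k$ preserves $G$-mean independence. If $i$ and $k$ are sinks with $\In(i)=\In(k)$, then rotating $(s_i,s_k)$ preserves uncorrelatedness as well. So the conditions are necessary.

Call a pair $([u],[v])\in\mathbb P^{n-1}\times\mathbb P^{n-1}$ \emph{forced} if $v$ is a multiple of some $z_j$ and $u\in\operatorname{span}\{z_i:j\to i\}$. For any other pair, Lemma~\ref{lem:rankone} shows that the equations
\[
\ip{T_d}{v^{d-1}u}=0,\qquad d=3,\dots,2n+1,
\]
have codimension $2n-1$ in $\prod_{d=3}^{2n+1}V_G^d$. The pairs form a family of dimension $2n-2$. So a generic tuple $(T_d)$ satisfies these equations only for forced pairs. By Lemma~\ref{lem:cum}, this applies to the cumulants of a sufficiently general $\s$.

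Let $B=(A')^{-1}A$ have rows $b_1,\dots,b_n$, so that the cumulants of $B\s$ lie in the spaces $V_G^d$. For each arrow $j\to i$, the pair $([b_i],[b_j])$ satisfies the equations above, and so it is forced. Since $\det B\ne0$, there is a permutation $\sigma$ with $B_{i\sigma(i)}\neq0$ for all $i$. For $j\to i$, the row $b_j$ is then a multiple of $e_{\sigma(j)}$, and $\sigma(j)$ points to every index in the support of $b_i$. In particular $\sigma(j)\to\sigma(i)$, so $\sigma$ is an automorphism of $G$. Put $B'_{ik}=B_{i\sigma(k)}$. It follows that $B'_{ik}\neq0$ implies $i\preceq k$, where
\[
i\preceq k\quad\text{means}\quad i=k,\ \text{ or $i$ is a sink and }\In(i)\subseteq\In(k).
\]
Under the first condition of the theorem, $B'$ is diagonal, and unit variances give $B\in\rSP(n)$. For uncorrelated sources, $B'$ is orthogonal. The relation $\preceq$ is transitive, so the matrices supported on it form an algebra, which contains $(B')^{-1}=(B')^\top$. Hence $B'_{ik}\ne0$ implies $i\preceq k\preceq i$. Under the second condition of the theorem this gives $i=k$.

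Finally, the first condition rules out isolated vertices, so it requires at least $\lceil n/2\rceil$ arrows. It holds for a disjoint union of single arrows, together with one path $a\to b\to c$ when $n$ is odd.
\end{proof}

\section*{Discussion}

Pairwise mean independence imposes about twice as many conditions as one cumulant requires, and about $2n$ times as many as the whole distribution requires. The saving has a cost, because sources that are general in a small model can be special in a larger one. Suppose $2\not\to1$ and $T=\sum_j\lambda_jz_j^d$ with $\lambda_1\lambda_2>0$. Rotating the first two axes by an angle $\theta$ with $\tan^{d-2}\theta=\lambda_1/\lambda_2$ keeps $T$ in $V_G$. So PMI is maximal in a narrower sense: no proper subset of its conditions identifies $A$ at a fixed order for general \emph{independent} sources.

Two questions are left open, both for graphs that are not semicomplete, with uncorrelatedness as a separate assumption. First, we have not proved that the rank test is necessary for $d=4,5$. Relatedly, for $d\le5$ our arguments give only that the least number of arrows in that setting is $\binom n2$ or $\binom n2+1$; see Remark~\ref{rem:six}. Second, the rank test does not cover graphs with several sinks. There the axes of the sinks are constrained by zeros in a rotated matrix, as in the rotational uniqueness problem of factor analysis.

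\end{document}
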